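\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Exact barriers for the fractional Laplacian]{The Dirichlet problem for the fractional Laplacian: exact barriers and regularity up to a rough boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the $s$-th power of a nonnegative subharmonic function of growth order less than two is $s$-subharmonic. More generally, if $0<s<t\le1$ and $v\ge0$, then $(-\Delta)^tv^t\le\kappa_t$ implies $(-\Delta)^sv^s\le\kappa_s$, with the sharp constants given by $v=(1-|x|^2)_+$. This produces lower barriers in every open set. We also find an explicit upper barrier in every bounded open set, whose fractional Laplacian is given by a geometric square function.

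With these barriers we compare the solution of $(-\Delta)^su=g$ in $\Omega$, $u=0$ outside $\Omega$, with the classical torsion function $w$. The quotient $u/w^s$ is continuous up to the boundary under a square Dini flatness condition, which allows non-Lipschitz domains. In $C^{1,\alpha}$ domains it is $C^{2\alpha}$, for $2\alpha<s$.
\end{abstract}

\maketitle

\section{Introduction and results}

Let $n\ge2$, let $\Omega\subset\R^n$ be a bounded open set, and let $s\in(0,1)$. Given $g\in L^\infty(\Omega)$, we study
\begin{equation}\label{eq}
\left\{\begin{array}{rcll}(-\Delta)^su&=&g&\text{in }\Omega\\ u&=&0&\text{in }\R^n\setminus\Omega.\end{array}\right.
\end{equation}
Here $(-\Delta)^s$ has symbol $|\xi|^{2s}$ and kernel $c_{n,s}|z|^{-n-2s}$. By solution we mean the weak solution in the closure of $C_c^\infty(\Omega)$ in $H^s(\R^n)$.

Ros-Oton and Serra \cite{RS} proved that in $C^{1,1}$ domains $u/\delta^s$ is H\"older continuous up to the boundary, where $\delta=\dist(\cdot,\partial\Omega)$. The quotient is now known to be smooth for smooth domains and data \cite{Grubb}, and $C^\alpha$ in $C^{1,\alpha}$ domains for $\alpha<s$ \cite{RS-C1}. The bound $|u|\le C\delta^s$ and the Hopf lemma hold in $C^{1,\rm Dini}$ domains \cite{Grube}; see \cite{GR} for general operators. The Dini condition cannot be weakened \cite{ChoSong}. Behind these results lies the fact that $\delta^s$ is an approximate solution, with an error of first order in the oscillation of the normal.

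In this paper we replace $\delta^s$ by two functions which are exact barriers in \emph{every} bounded open set. The lower one comes from a general inequality between fractional Laplacians of different orders, which is our main result. Recall from \cite{Getoor} that
\[(-\Delta)^s(1-|x|^2)_+^s=\kappa_s:=\frac{4^s\,\Gamma(1+s)\,\Gamma(\frac n2+s)}{\Gamma(\frac n2)}\quad\text{in }B_1.\]
This also holds for $s=1$, with $\kappa_1=2n$.

\begin{thm}\label{thm:power}
Let $0<s<t\le1$ and $M\ge0$. Let $v$ be measurable, with $0\le v\le C(1+|x|)^p$ for some $p\in[0,2)$. Then, in the sense of distributions,
\[(-\Delta)^tv^t\le\kappa_tM^t\ \text{ in }\R^n\qquad\Longrightarrow\qquad(-\Delta)^sv^s\le\kappa_sM^s\ \text{ in }\R^n.\]
In particular, if $v$ is subharmonic then $v^s$ is $s$-subharmonic for all $s\in(0,1)$.
\end{thm}

Both inequalities are equalities in $\{v>0\}$ for $v=M(R^2-|x|^2)_+$ and, when $M=0$, for $v=(x_n)_+$. Thus the constant is optimal. The power cannot be lowered either, since $(x_n)_+^a$ is strictly $s$-superharmonic in $\{x_n>0\}$ for $0<a<s$.

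The inequality of C\'ordoba and C\'ordoba \cite{CC} says that increasing \emph{convex} functions preserve subharmonicity. Theorem \ref{thm:power} says that a \emph{concave} power does so too, provided the order of the operator is lowered in the same proportion. The only precedent we know is Hmissi's observation \cite{H} that $(1-|x|^2)_+^{s-1}h$ is $s$-harmonic in $B_1$ when $h$ is harmonic. This is the linearization of Theorem \ref{thm:power} at an equality case.

Nothing is assumed about the set $\{v>0\}$. For example, if $v$ is a global Lipschitz solution of the classical one-phase problem, then $v^s$ is a subsolution of the fractional one-phase problem with the same free boundary. We will apply the theorem to the classical torsion function $w\in H^1_0(\Omega)$, defined by $-\Delta w=1$.

The upper barrier is explicit. For $x\in\R^n$ and $y>0$ let
\begin{equation}\label{W}
W(x,y)=y^2\exp\left(\frac{2}{n|B_1|}\int_\Omega\frac{dz}{(|x-z|^2+y^2)^{n/2}}\right).
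\end{equation}
We set $E(x)=\lim_{y\downarrow0}W(x,y)$ in $\Omega$, and $E=0$ outside $\Omega$. When $\Omega=B_R$, this is a multiple of $(R^2-|x|^2)_+$. We also use the following variant of the flatness numbers of Jones \cite{J}:
\[\beta(x,r)^2=\inf_H\frac1{r^{n+1}}\int_{(\Omega\triangle H)\cap B_r(x)}\dist(z,\partial H)\,dz,\]
where $H$ runs over all half-spaces of $\R^n$.

\begin{thm}\label{thm:barriers}
Let $\Omega$ be any bounded open set. Then $(-\Delta)^sE^s\ge c>0$ in $\Omega$, and the solution of \eqref{eq} satisfies
\begin{equation}\label{upper}
|u(x)|\le C\|g\|_{L^\infty(\Omega)}\,E(x)^s\left(1+\int_0^\infty\beta(x,r)^2\frac{dr}r\right)^{-1}\quad\text{in }\Omega,
\end{equation}
with $c$ and $C$ depending only on $n$ and $s$. Moreover, if $g\ge1$ then
\begin{equation}\label{lower}
u\ge\kappa_s^{-1}(2nw)^s\quad\text{in }\Omega.
\end{equation}
\end{thm}

In particular, for $g\ge1$ the fractional Hopf lemma holds at each boundary point where the classical one holds for $w$.

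Up to normalization, $E$ is the reciprocal of the interior exponential transform of Gustafsson and Putinar. The classical superharmonicity of such transforms goes back to them \cite{GP}; see also Tkachev \cite{T}. The function $\log E$ also appears, up to a constant, in the expansion of the fractional torsion function at $s=0$ by Jarohs, Salda\~na, and Weth \cite{JSW}.

We will compute $(-\Delta)^sE^s$ exactly, and it turns out to be \emph{quadratic} in the flatness of $\partial\Omega$. This allows us to go below the Dini threshold.

\begin{defi}
Let $\omega:(0,\infty)\to(0,1]$ be nondecreasing, with $\omega(0^+)=0$. We call $\Omega$ \emph{$\omega$-flat} if for all $x_0\in\partial\Omega$ and $r>0$ there is a unit vector $\nu=\nu(x_0,r)$ such that, inside $B_r(x_0)$,
\[\{(x-x_0)\cdot\nu>r\omega(r)\}\subset\Omega\subset\{(x-x_0)\cdot\nu>-r\omega(r)\}.\]
\end{defi}

\begin{thm}\label{thm:reg}
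Let $\Omega$ be bounded and $\omega$-flat, with
\begin{equation}\label{dini}
\int_0^1\omega(r)^2\,\frac{dr}r<\infty,
\end{equation}
and let $u$ solve \eqref{eq}. Then $u/w^s$ and $u/E^s$ extend continuously to $\overline\Omega$. If $g\ge1$, both extensions are positive. If $\Omega$ is $C^{1,\alpha}$ with $0<2\alpha<s$, then
\[\|u/w^s\|_{C^{2\alpha}(\overline\Omega)}+\|u/E^s\|_{C^{2\alpha}(\overline\Omega)}\le C\|g\|_{L^\infty(\Omega)},\]
where $C$ depends only on $\Omega$, $s$, and $\alpha$.
\end{thm}

This is a boundary Harnack principle between two equations of different orders. In $C^{1,\alpha}$ domains its exponent is twice the one for $u/\delta^s$ in \cite{RS-C1}. Condition \eqref{dini} allows $\omega(r)\sim1/|\log r|$, and hence boundaries that spiral infinitely many times. For second order equations, quadratic conditions of this kind appear in the asymptotic formulas of Warschawski \cite{Wa} and of Kozlov and Maz'ya \cite{KM}.

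By \eqref{upper}, condition \eqref{dini} is sharp for the comparability of $u$ and $E^s$; see Remark \ref{rem:sharp}. We do not prove that it is also necessary for the comparability of $u$ and $w^s$.

Our last result concerns corners. In a Lipschitz cone $\mathcal C$ there is a continuous homogeneous function $h_s$, vanishing outside $\mathcal C$, which is positive and $s$-harmonic in $\mathcal C$. Its degree $\alpha_s$ satisfies $\alpha_s<2s$ when $s<1$ \cite{BB}. Its dependence on $s$ was studied in \cite{TTV}.

\begin{cor}\label{cor:cones}
For every Lipschitz cone, $s\mapsto\alpha_s/s$ is nondecreasing in $(0,1]$.
\end{cor}

The proof of Theorem \ref{thm:power} uses the extension of Caffarelli and Silvestre \cite{CS}, viewed in hyperbolic space as in \cite{CG}. We find a change of unknown after which the order $s$ enters the equation only through the term $s(|\nabla\varphi|^2-1)$. A $1$-Lipschitz subsolution for one order is then a subsolution for all smaller orders. To produce one we take a Lipschitz envelope, and we control it by the standard two-point second variation argument of Riemannian geometry; see \cite{A}. The last step towards Theorem \ref{thm:reg} is a blow-up argument in the style of \cite{RS-stable,RS-C1}.

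The plan is the following. Section \ref{sec2} contains the proofs of Theorem \ref{thm:power} and Corollary \ref{cor:cones}. Theorem \ref{thm:barriers} is proved in Section \ref{sec3}, and Theorem \ref{thm:reg} in Section \ref{sec4}. Some elementary computations are collected in the Appendix.

\section{Powers of subsolutions}\label{sec2}

We write $X=(x,y)\in\R^{n+1}_+$ and identify $z\in\R^n$ with $(z,0)$. Let
\[L_sV=\Delta V+\frac{1-2s}{y}V_y,\qquad \mathcal P_sf(X)=k_s\int_{\R^n}\frac{y^{2s}f(z)}{|X-z|^{n+2s}}\,dz,\]
where $k_s$ is such that $\mathcal P_s1=1$. Then $L_s\mathcal P_sf=0$ \cite{CS}. If $f$ and its derivatives up to order two are bounded, dominated convergence gives
\begin{equation}\label{DN}
\mathcal P_sf(x,y)=f(x)-a_sy^{2s}\bigl((-\Delta)^sf(x)+o(1)\bigr)\quad\text{as }y\downarrow0,
\end{equation}
with $a_s=k_s/c_{n,s}$. Our change of unknown uses the function
\[\Phi_s(T)=s\int_0^T\tau^{s-1}(1+1/\tau)^{-n/2}\,d\tau.\]
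It is an increasing diffeomorphism of $(0,\infty)$, and $\Phi_s(T)/T^s$ is increasing.

In this section $\nabla$, $\nabla^2$, $\Delta_{\mathbb H}$, the length of vectors, and the distance $d$ refer to the hyperbolic metric $y^{-2}|dX|^2$. The next lemma is checked in the Appendix.

\begin{lem}\label{lem:change}
Let $s\in(0,1)$.
\begin{itemize}
\item[(a)] As $T$ goes from $0$ to $\infty$, $T^s-\Phi_s(T)$ increases from $0$ to $a_s\kappa_s$.
\item[(b)] Let $\varphi$ be $C^2$, $T=e^\varphi/y$, and $\theta=1/(1+T)$. Then
\[L_s\bigl(y^{2s}\Phi_s(T)\bigr)=y^{2s-2}\,T\Phi_s'(T)\,\mathcal Q_s\varphi,\]
where
\[\mathcal Q_s\varphi=\Delta_{\mathbb H}\varphi+n\bigl((1-\theta)\,y\varphi_y+\theta\bigr)+\Bigl(s+\frac{n\theta}2\Bigr)\bigl(|\nabla\varphi|^2-1\bigr).\]
\end{itemize}
\end{lem}

The core of the proof is the following.

\begin{prop}\label{prop:core}
Let $0<s<t<1$. Let $v>0$ be smooth in $\R^n$ and constant outside a compact set, with $(-\Delta)^tv^t<\kappa_t$ everywhere. Then
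\[\mathcal P_s(v^s)(x,y)\ge y^{2s}\,\Phi_s\bigl(v(x)/y^2\bigr)\quad\text{in }\R^{n+1}_+.\]
As a consequence, $(-\Delta)^sv^s\le\kappa_s$ in $\R^n$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:change}(a), the right hand side is at least $v(x)^s-a_s\kappa_sy^{2s}$. Hence the second assertion follows from the first one and \eqref{DN}.

\emph{Step 1. The envelope.} Define $T_0$, $S_0$, and $\varphi_0$ by
\[\mathcal P_t(v^t)=y^{2t}\Phi_t(T_0),\qquad S_0=y^2T_0=ye^{\varphi_0}.\]
Then $\mathcal Q_t\varphi_0=0$, and $T_0\to\infty$ as $y\downarrow0$. We have
\[S_0^t=\mathcal P_t(v^t)+y^{2t}\bigl(T_0^t-\Phi_t(T_0)\bigr).\]
Thus $S_0\le C(1+y^2)$, and $S_0\to v$ uniformly as $y\downarrow0$. Moreover, by \eqref{DN}, Lemma \ref{lem:change}(a), and the strict inequality in the hypothesis, for each $x$ there is $c>0$ such that
\begin{equation}\label{leave}
S_0(x,y)\ge v(x)+cy^{2t}\quad\text{for small }y.
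\end{equation}
Let $\overline T(y)=\Phi_t^{-1}(y^{-2t}\max v^t)$, so that $T_0\le\overline T$. The function $\overline T$ decreases to $0$. Since $\Phi_t(T)/T^t$ is increasing, $y^2\overline T(y)$ is increasing.

For $Z=(z,\eta)$ and $D=|x-z|^2+y^2+\eta^2$ we have $\cosh d(X,Z)=D/(2y\eta)$. Therefore
\[m(X,Z):=\frac y\eta\,e^{-d(X,Z)}=\frac{2y^2}{D+\sqrt{D^2-4y^2\eta^2}}\le\min\Bigl\{1,\frac{y^2}{\eta^2},\frac{2y^2}D\Bigr\}.\]
This function extends to $\eta=0$, and $m(X,Z)=m(X,z)+O(\eta^2)$. Define
\[S(X)=\sup_{Z}S_0(Z)\,m(X,Z),\qquad \varphi(X)=\log\frac{S(X)}y=\sup_Z\bigl(\varphi_0(Z)-d(X,Z)\bigr).\]
Since $S_0(Z)m(X,Z)\to0$ as $|Z|\to\infty$, the supremum is attained in $\{\eta\ge0\}$. By \eqref{leave} and $2t<2$, it is attained at a point with $\eta>0$. Clearly $\varphi$ is $1$-Lipschitz. Taking $Z=(x,0)$ for the lower bound, and separating $\eta\le y$ from $\eta\ge y$ for the upper bound, we get
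\begin{equation}\label{Sbounds}
v(x)\le S(x,y)\le y^2\,\overline T(y).
\end{equation}
Finally, $S\to v$ uniformly as $y\downarrow0$. Indeed, the points $Z$ with $|Z-x|\le\rho$ contribute at most $v(x)+o(1)$ as $\rho\to0$, and the other points contribute at most $C_\rho y^2$.

\emph{Step 2. If a $C^2$ function $\psi$ touches $\varphi$ from above at $X_0$, then $\mathcal Q_s\psi(X_0)\ge0$.} Let $Z_0$ attain the supremum at $X_0$. Then
\begin{equation}\label{twopoint}
\varphi_0(Z)-d(X,Z)-\psi(X)\le0,\quad\text{with equality at }(X_0,Z_0).
\end{equation}
If $Z_0=X_0$, then $\psi$ touches $\varphi_0$ from above at $X_0$, and $|\nabla\varphi_0(X_0)|\le1$. Hence, at this point,
\[\mathcal Q_s\psi\ge\mathcal Q_s\varphi_0=\mathcal Q_t\varphi_0+(t-s)(1-|\nabla\varphi_0|^2)\ge0.\]

Assume now $Z_0\ne X_0$, and let $\sigma:[0,l]\to\R^{n+1}_+$ be the unit speed geodesic from $Z_0$ to $X_0$. By \eqref{twopoint},
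\[\nabla\varphi_0(Z_0)=-\dot\sigma(0),\qquad\nabla\psi(X_0)=-\dot\sigma(l),\qquad\psi(X_0)=\varphi_0(Z_0)-l.\]
Since $\nabla^2(1/y)$ is $1/y$ times the metric, the positive function
\[J(r)=\frac1{y(\sigma(r))}+e^{r-\varphi_0(Z_0)}\]
solves $J''=J$. Note that $\theta=e^{-\varphi}/(1/y+e^{-\varphi})$ in Lemma \ref{lem:change}, and that both gradients above have length one. It follows that
\begin{equation}\label{QJ}
\mathcal Q_t\varphi_0(Z_0)=\Delta_{\mathbb H}\varphi_0(Z_0)+n\frac{J'(0)}{J(0)},\qquad
\mathcal Q_s\psi(X_0)=\Delta_{\mathbb H}\psi(X_0)+n\frac{J'(l)}{J(l)}.
\end{equation}

Let $e_1,\dots,e_n$ be parallel orthonormal fields normal to $\sigma$. The length of the curve $r\mapsto\exp_{\sigma(r)}(\eps J(r)e_i)$ has second derivative $\int_0^l(J'^2+J^2)=JJ'|_0^l$ at $\eps=0$. This length bounds the distance between the endpoints from above, so \eqref{twopoint} gives
\[J(0)^2\,\nabla^2\varphi_0(e_i,e_i)+J(0)J'(0)\le J(l)^2\,\nabla^2\psi(e_i,e_i)+J(l)J'(l).\]
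Moving one endpoint at a time along $\sigma$, we also find $\nabla^2\varphi_0(\dot\sigma,\dot\sigma)\le0\le\nabla^2\psi(\dot\sigma,\dot\sigma)$. Summing over all directions and using \eqref{QJ},
\[0=J(0)^2\,\mathcal Q_t\varphi_0(Z_0)\le J(l)^2\,\mathcal Q_s\psi(X_0).\]

\emph{Step 3. Comparison.} Let $V=y^{2s}\Phi_s(S/y^2)\le S^s$. We claim that $V\le\mathcal P_s(v^s)$; by \eqref{Sbounds}, this ends the proof. The function
\[\Psi=y^{2s}+y^s+\mathcal P_s\bigl((1+|\cdot|^2)^{s/2}\bigr)\]
satisfies $L_s\Psi=-s^2y^{s-2}<0$ and $\Psi\ge y^{2s}+\frac12|x|^s$. For $\eps>0$, Step 1 shows that $V-\mathcal P_s(v^s)-\eps\Psi$ tends to $-\infty$ at infinity and has nonpositive upper limit on $\{y=0\}$.

Suppose that it has a positive maximum $c$, attained at $X_0$. Define $\psi$ by
\[y^{2s}\Phi_s(e^\psi/y)=\mathcal P_s(v^s)+\eps\Psi+c.\]
Then $\psi$ touches $\varphi$ from above at $X_0$, while $\mathcal Q_s\psi<0$ by Lemma \ref{lem:change}(b). This contradicts Step 2. Letting $\eps\downarrow0$ proves the claim.
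\end{proof}

We next remove the regularity assumptions. Let $\chi_\eps$ be smooth and convex, with $\chi_\eps(r)=\eps$ for $r\le0$ and $\chi_\eps(r)=r$ for $r\ge2\eps$. Then $0\le\chi_\eps'\le1$, and by convexity
\begin{equation}\label{CC}
(-\Delta)^t\chi_\eps(f)\le\chi_\eps'(f)\,(-\Delta)^tf
\end{equation}
wherever $f$ is smooth.

\begin{proof}[Proof of Theorem \ref{thm:power}]
Assume first that $v$ is positive, smooth, and constant outside a compact set. Let $M'>M$. If $t<1$, we apply Proposition \ref{prop:core} to $v/M'$. If $t=1$, the Fourier transform shows that $(-\Delta)^{t'}v^{t'}\to-\Delta v$ uniformly as $t'\uparrow1$. Thus the proposition applies to $v/M'$ with some $t'\in(s,1)$. In both cases we conclude by letting $M'\downarrow M$.

For general $v$, take $p'\in(p,2)$ and a standard mollifier $\rho_\eps$, and define $v_\eps$ by
\[v_\eps^t=\chi_\eps\bigl(v^t*\rho_\eps-\eps(1+|x|^2)^{p't/2}\bigr).\]
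This function is positive, smooth, and constant outside a compact set. Since $(-\Delta)^t(1+|x|^2)^{p't/2}$ is bounded, \eqref{CC} gives $(-\Delta)^tv_\eps^t\le\kappa_tM^t+C\eps$. By the first case, $(-\Delta)^sv_\eps^s\le\kappa_sM^s+o(1)$. Now $v_\eps\to v$ a.e.\ and $v_\eps^s\le C(1+|x|)^{ps}$, so we may pass to the limit in the sense of distributions.
\end{proof}

\begin{rem}\label{rem:pos}
Suppose that $v$ is continuous in $\R^n$ and smooth in $\{v>0\}$. Then it suffices to check the hypothesis of Theorem \ref{thm:power} in $\{v>0\}$. Indeed, the smooth function $\chi_\eps(v^t-\eps)$ satisfies the required inequality there by \eqref{CC}, and it attains its minimum at all other points.
\end{rem}

\begin{proof}[Proof of Corollary \ref{cor:cones}]
Let $s<t$. Since $\alpha_s<2s$, we may assume $\alpha_t<2t$. By Theorem \ref{thm:power} and Remark \ref{rem:pos}, $h_t^{s/t}$ is $s$-subharmonic. Hence it lies below its $s$-harmonic replacement $h$ in $\mathcal C\cap B_1$. Both $h$ and $h_s$ are nonnegative, are $s$-harmonic in $\mathcal C\cap B_1$, and vanish continuously outside $\mathcal C$. By the boundary Harnack principle \cite{B}, $h\le Ch_s$ near the vertex. Comparing degrees gives $s\alpha_t/t\ge\alpha_s$.
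\end{proof}

\section{An explicit supersolution}\label{sec3}

From now on all derivatives are Euclidean. In this section $\Omega$ is any bounded open set. Write \eqref{W} as $W=y^2e^A$, and set
\[\zeta=y\nabla A+e_{n+1},\qquad P=1-|\zeta|^2.\]
Since $\Delta A+A_y/y=0$, for every $s\in(0,1]$ we have
\begin{equation}\label{LW}
L_sW^s=y^{2s}\Bigl(\Delta+\frac{1+2s}y\partial_y\Bigr)e^{sA}=-s^2\,W^s\frac P{y^2}.
\end{equation}
We need two identities, proved in the Appendix. For every unit vector $e\in\R^{n+1}$,
\begin{equation}\label{half}
\frac{2y}{|B_1|}\int_{\R^n}\frac{(e\cdot(z-X))_+}{|X-z|^{n+2}}\,dz=1-e\cdot e_{n+1},
\end{equation}
and
\begin{equation}\label{gradW}
\nabla\log W(X)=\frac2{|B_1|}\int_{\R^n\setminus\Omega}\frac{X-z}{|X-z|^{n+2}}\,dz.
\end{equation}
By \eqref{gradW}, $\log W$ extends smoothly and evenly in $y$ across $\Omega\times\{0\}$. In particular $E$ is positive and smooth in $\Omega$.

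The next lemma shows that $P$ is nonnegative, and that it measures how far $\Omega$ is from a half-space as seen from $X$.

\begin{lem}\label{lem:P}
We have $|\zeta|\le1$, and
\begin{equation}\label{Pformula}
1-|\zeta(X)|=\inf_H\frac{2y^2}{|B_1|\dist(X,\partial H)}\int_{\Omega\triangle H}\frac{\dist(z,\partial H)}{|X-z|^{n+2}}\,dz,
\end{equation}
where $H$ runs over the half-spaces of $\R^n$ and $\partial H$ is the boundary in $\R^n$.
\end{lem}

\begin{proof}
For a unit vector $e\ne\pm e_{n+1}$, let $H=\{z\in\R^n:e\cdot(z-X)>0\}$. Every half-space arises in this way, and $|e\cdot(z-X)|=y\dist(z,\partial H)/\dist(X,\partial H)$. By \eqref{half},
\[1-e\cdot\zeta=\frac{2y}{|B_1|}\Bigl(\int_H-\int_\Omega\Bigr)\frac{e\cdot(z-X)}{|X-z|^{n+2}}\,dz=\frac{2y}{|B_1|}\int_{\Omega\triangle H}\frac{|e\cdot(z-X)|}{|X-z|^{n+2}}\,dz.\]
Take the infimum over $e$.
\end{proof}

Since $y\nabla\log W=\zeta+e_{n+1}$, the lemma gives
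\begin{equation}\label{harnack}
0\le y\,\partial_y\log W\le2,\qquad y\,|\nabla_x\log W|\le1.
\end{equation}
In particular $E(x)\le W(x,y)$, and $W$ is bounded in $\{y\le1\}$. Note also that $W\ge y^2$.

\begin{prop}\label{prop:identity}
For $s\in(0,1)$ and $x\in\Omega$,
\begin{equation}\label{identity}
(-\Delta)^sE^s(x)=\frac1{a_s}+\frac{s\,c_{n,s}}2\int_{\R^{n+1}_+}\frac{W(Z)^sP(Z)}{y\,|Z-x|^{n+2s}}\,dZ,\qquad Z=(z,y).
\end{equation}
Moreover, $-\Delta E=E\lim_{y\downarrow0}P/y^2$ in $\Omega$.
\end{prop}

\begin{proof}
The last assertion follows from \eqref{LW} with $s=1$, since $W$ is smooth and even in $y$ near $\Omega$.

Let $N=|Z-x|^{-n-2s}$, $K=y^{2s}N$, and $V=W^s-E(x)^s-y^{2s}$. Then $L_sK=0$ and $L_sV=L_sW^s$. At infinity, $V$ is bounded and $|\nabla V|\le Cy^{2s-1}|Z|^{-n}$. Thus Green's identity with weight $y^{1-2s}$ gives
\[s^2\int_{\{y>\eps\}}\frac{W^sPN}y\,dZ=\int_{\{y=\eps\}}yV_y\,N\,dz-\int_{\{y=\eps\}}V\,y^{1-2s}K_y\,dz=:I_1-I_2.\]

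We let $\eps\downarrow0$. At density points of $\R^n\setminus\Omega$, \eqref{gradW} gives $y\partial_y\log W\to2$, and hence $W\to0$. Therefore $W^s\to E^s$ and $y\partial_yW^s\to0$ boundedly a.e.\ in $\R^n$. Near $x$, both errors are $O(\eps^2)$. Since $\int N\,dz=\eps^{-2s}/k_s$, only the term $-y^{2s}$ contributes to $I_1$ in the limit, and $I_1\to-2s/k_s$.

Next, $\int K_y\,dz=0$, so
\[I_2=\int_{\{y=\eps\}}\bigl(W^s-E(x)^s\bigr)\Bigl(2s-\frac{(n+2s)\eps^2}{|Z-x|^2}\Bigr)N\,dz.\]
We may replace $W^s$ by $E(z)^s$ with an error $o(1)$. After symmetrizing about $x$, dominated convergence gives $I_2\to-2s\,c_{n,s}^{-1}(-\Delta)^sE^s(x)$. Since $P\ge0$, monotone convergence on the left hand side yields \eqref{identity}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:barriers}]
By \eqref{identity}, $f:=(-\Delta)^sE^s\ge1/a_s$ in $\Omega$. For the two estimates, the maximum principle allows us to take $g\equiv1$. Let $\Omega_j\Subset\Omega$ be smooth open sets increasing to $\Omega$, and let $G_j$ be the solution operator of \eqref{eq} in $\Omega_j$. The functions $u_j=G_j1$ are continuous in $\R^n$, smooth in $\Omega_j$, and increase to $u$. The classical torsion functions $w_j$ of $\Omega_j$ have the same properties and increase to $w$.

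By Theorem \ref{thm:power} and Remark \ref{rem:pos}, $(-\Delta)^s(2nw_j)^s\le\kappa_s$. Hence $(2nw_j)^s\le\kappa_su_j$, which gives \eqref{lower}. The maximum principle also gives
\begin{equation}\label{first}
u_j/a_s\le G_jf\le E^s.
\end{equation}
It remains to gain the square function in \eqref{upper}. Fix $x\in\Omega_j$, and write $B_r=B_r(x)$ and $m(r)=W(x,r)^s$. All constants below depend only on $n$ and $s$.

\emph{Step 1.} If $|x'-x|\le r$, then $P(x',r)\ge c\,\beta(x,r)^2$. To see this, restrict the integral in \eqref{Pformula} to $B_r$. If $\dist(x,\partial H)>r$, translate $H$ until $\partial H$ is tangent to $B_r$; this increases the resulting expression at most by a bounded factor. Now keep only the cone $\{|z-x|\le y\}$ in the integral of \eqref{identity}. Using \eqref{harnack}, we obtain
\[f\ge c\int_0^\infty\beta(x,r)^2\,\frac{m(r)}{r^{2s}}\,\mathbf 1_{B_r}\,\frac{dr}r\quad\text{in }\Omega.\]

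\emph{Step 2.} We claim that $u_j(x)\le C\,m(r)\,r^{-2s}\,G_j\mathbf 1_{B_r}(x)$ for all $r>0$. By \eqref{LW} and \eqref{first}, the maximum principle for $L_s$ gives $\mathcal P_su_j\le a_sW^s$. Together with \eqref{harnack} and $W\ge y^2$, this yields
\[r^{2s}+\sup_{B_{2r}}u_j+r^{2s}\int_{\R^n\setminus B_{2r}}\frac{u_j(z)\,dz}{|z-x|^{n+2s}}\le C_0\,m(r).\]
Let $\chi\in C_c^\infty(B_r)$ be a standard cutoff with $0\le\chi\le1=\chi(x)$. The function $u_j\mathbf 1_{B_{2r}}-C_0m(r)(1-\chi)$ is nonpositive outside $\Omega_j\cap B_r$. In this set, its fractional Laplacian is at most $Cm(r)r^{-2s}$. The claim follows by comparison.

By Steps 1 and 2,
\[E(x)^s\ge G_jf(x)\ge c\,u_j(x)\int_0^\infty\beta(x,r)^2\frac{dr}r.\]
We add this to \eqref{first} and let $j\to\infty$.
\end{proof}

\begin{rem}\label{rem:sharp}
Let $\omega$ be a concave modulus for which \eqref{dini} fails, and let $F(x')=\int_0^{|x'|}\omega$. Take a bounded domain which equals $\{x_n>F(x')\}$ near the origin and whose normal has modulus of continuity $C\omega$. The function $F$ is radially increasing, and it grows by at least $r\omega(r)/64$ between the radii $r/8$ and $r/4$. Hence its mean square distance to affine functions in $\{|x'|<r/2\}$ is at least $c\,r^2\omega(r)^2$. It follows that $\beta(x,2r)\ge c\,\omega(r)$ for $|x|\le r\le r_0$. By \eqref{upper}, $u/E^s\to0$ at the origin for every $g$.
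\end{rem}

\section{Boundary regularity}\label{sec4}

In this section $\Omega$ is $\omega$-flat and has diameter $D$. We allow $s\in(0,1]$, in order to treat $u$ and $w$ at the same time. Fix $\gamma>0$ and $\eta\in(0,\frac12)$ with $\gamma+\eta<s$, and let
\[\lambda(r)=\gamma\int_1^\infty\omega(\tau r)^2\,\tau^{-1-\gamma}\,d\tau.\]
Then $\lambda\ge\omega^2$, $\lambda$ is continuous and nondecreasing, and $\lambda(r)/r^\gamma$ is nonincreasing. By Fubini's theorem, \eqref{dini} implies $\int_0^1\lambda(r)\,dr/r<\infty$.

We write $\phi=E^s$, $m(x_0,r)=W(x_0,r)^s$, and $\rho(X)=\dist(X,\partial\Omega)$. A point of $\partial\Omega$ closest to $x$ is denoted by $x^*$. Constants may depend on $\Omega$, $\omega$, $s$, $\gamma$, and $\eta$.

The definition of flatness gives
\begin{equation}\label{normals}
|\nu(x_0,r)-\nu(x_0,2r)|\le4\,\omega(2r).
\end{equation}
Also, \eqref{gradW} gives $\partial_y\log W\le ny/\delta(x)^2$ for $x\in\Omega$. Combined with \eqref{harnack}, this shows that
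\begin{equation}\label{comparable}
C^{-1}m(x^*,\delta(x))\le\phi(x)\le C\,m(x^*,\delta(x))\quad\text{in }\Omega.
\end{equation}

We first describe $W$ at small scales.

\begin{lem}\label{lem:growth}
\emph{(a)} Let $x_j\in\partial\Omega$, $r_j\to0$, and $\nu(x_j,r_j)\to\nu$. Then
\[\frac{W(x_j+r_jx,\,r_jy)}{W(x_j,r_j)}\longrightarrow x\cdot\nu+\sqrt{(x\cdot\nu)^2+y^2}\]
locally in $C^1$ in $\{y>0\}\cup\{y=0,\ x\cdot\nu>0\}$.

\emph{(b)} If $x_0\in\partial\Omega$, $0<r\le R\le16D$, and $|X-x_0|\le R$, then
\begin{equation}\label{growth}
W(X)^s\le C\Bigl(\frac{\rho(X)}R\Bigr)^{s/2}\Bigl(\frac Rr\Bigr)^{s+\eta}m(x_0,r).
\end{equation}
Moreover, $\phi\ge c\,\delta^{s+\eta}$ in $\Omega$.
\end{lem}

\begin{proof}
By \eqref{normals}, in each fixed ball the sets $(\Omega-x_j)/r_j$ differ from $\{x\cdot\nu>0\}$ only in a strip whose width tends to zero. Formula \eqref{gradW} is scale invariant and passes to the limit by dominated convergence. The limit is computed in \eqref{halfgrad}, and (a) follows.

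In particular, $y\,\partial_y\log W(x_0,y)\to1$ as $y\downarrow0$, uniformly in $x_0\in\partial\Omega$. Hence
\[C^{-1}(R/r)^{1-\eta}\le W(x_0,R)/W(x_0,r)\le C(R/r)^{1+\eta}.\]
By \eqref{harnack}, $W(X)\le CW(x^*,\rho(X))$ and $W(x^*,R)\le CW(x_0,R)$. These bounds give \eqref{growth}. The lower bound for $\phi$ follows from them and \eqref{comparable}.
\end{proof}

The next lemma plays the role that \cite[Lemma 3.9]{RS} plays for $\delta^s$. Its error is of order $\omega^2$.

\begin{lem}\label{lem:defect}
We have $1+|(-\Delta)^s\phi|\le C\,\lambda(\delta)\,\delta^{-2s}\phi$ in $\Omega$.
\end{lem}

\begin{proof}
The right hand side is at least $c\,\delta^{\gamma+\eta-s}\ge c$, so we only need to bound $(-\Delta)^s\phi$.

\emph{Step 1.} We show that, with $\rho=\rho(X)$,
\begin{equation}\label{Pbound}
P(X)\le C\,y^2\rho^{-2}\lambda(\rho).
\end{equation}
One of the sets $\Omega$ and $\R^n\setminus\Omega$ is at distance $\rho$ from $X$. By the definition of $A$ and \eqref{gradW}, it follows that $P\le2(1-|\zeta\cdot e_{n+1}|)\le Cy^2\rho^{-2}$. Thus we may assume $\omega(2\rho)\le1/8$.

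Let $H=\{z:(z-x^*)\cdot\nu(x^*,2\rho)>0\}$. The ball $B_{\delta(x)}(x)$ does not meet $\partial\Omega$, so $\dist(x,\partial H)\ge\delta(x)-\rho/4$. Hence $\dist(X,\partial H)\ge\rho/2$. By \eqref{normals}, in $B_{2^k\rho}(x^*)$ the set $\Omega\triangle H$ lies within distance $Ck\,2^k\rho\,\omega(2^k\rho)$ of $\partial H$, for all $k\ge1$. Therefore \eqref{Pformula} gives
\[P(X)\le C\,\frac{y^2}{\rho^2}\sum_{k\ge1}k^2\,2^{-k}\,\omega(2^k\rho)^2.\]
Since $\omega(2^k\rho)^2\le2^{k\gamma}\lambda(\rho)$, we obtain \eqref{Pbound}. By Proposition \ref{prop:identity}, this settles the case $s=1$.

\emph{Step 2.} Let $s<1$, $x\in\Omega$, and $\delta=\delta(x)$. We estimate the integral in \eqref{identity} by means of \eqref{Pbound}, \eqref{comparable}, and \eqref{growth} with $x_0=x^*$ and $r=\delta$.

In $\{|Z-x|\le\delta/2\}$ the integrand is at most $C\phi(x)\lambda(\delta)\delta^{-2}|Z-x|^{1-n-2s}$. This region contributes $C\phi(x)\lambda(\delta)\delta^{-2s}$.

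Consider next $\{R/2\le|Z-x|\le R\}$, for dyadic $R$ between $\delta$ and $8D$. Since $y\rho^{s/2-2}\le y^{s/2-1}$, this region contributes at most
\[C\phi(x)\lambda(\delta)\,(R/\delta)^{s+\eta+\gamma}R^{-2s}.\]
As $\gamma+\eta<s$, these terms add up to $C\phi(x)\lambda(\delta)\delta^{-2s}$.

Finally, in $\{|Z-x|\ge4D\}$ we have $W\le Cy^2$ and $P\le-2yA_y\le Cy^2|Z-x|^{-n-2}$. This region contributes a constant.
\end{proof}

We will use two known results, both classical when $s=1$. The first is the interior estimate \cite[Corollary 2.5]{RS}: the norm $\|v\|_{C^\gamma(B_{1/2})}$ is controlled by the norms of $v$ and $(-\Delta)^sv$ in $L^\infty(B_2)$ and by $\int|v|(1+|x|)^{-n-2s}$. The second is the Liouville theorem \cite[Theorem 4.1]{RS-stable}: if a continuous function $v$ is $s$-harmonic in $\{x_n>0\}$, vanishes in $\{x_n\le0\}$, and satisfies $|v|\le C(1+|x|)^b$ for some $b<2s$, then $v$ is a multiple of $(x_n)_+^s$.

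\begin{prop}\label{prop:modulus}
Let $s\in(0,1]$, let $u$ solve \eqref{eq} with $|g|\le1$, and let $q=u/\phi$. Then
\[|q(x)-q(x')|\le C\int_0^{|x-x'|}\lambda(r)\,\frac{dr}r\qquad\text{for all }x,x'\in\Omega.\]
\end{prop}

\begin{proof}
By Theorem \ref{thm:barriers}, $|q|\le C$. This includes $s=1$, because \eqref{upper} and \eqref{lower} for the order $1/2$ give $w\le CE$. For $x_0\in\partial\Omega$ and $r\le16D$ let
\[O(x_0,r)=\min_{b\in\R}\frac{\|u-b\phi\|_{L^\infty(B_r(x_0))}}{m(x_0,r)},\]
and let $b(x_0,r)$ be a minimizer with $|b(x_0,r)|\le\sup|q|$. Note that $O\le C$. Hence, for $\eps>0$ and $\lambda_\eps=\lambda+\eps$, the quantity
\[\Theta_\eps=\sup_{x_0,r}\frac{O(x_0,r)}{\lambda_\eps(r)}\]
is finite. The function $\lambda_\eps$ has the same monotonicity properties as $\lambda$.

\emph{Step 1. Chaining.} Let $x_0,x_1\in\partial\Omega$ with $|x_0-x_1|\le r\le8D$. By flatness, $B_r(x_1)$ contains a point of $\Omega$ with $\delta\ge cr$. By \eqref{harnack} and \eqref{comparable}, $\phi\ge c\,m(x_0,2r)$ there. Evaluating at this point we get
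\[|b(x_1,r)-b(x_0,2r)|\le C\,\Theta_\eps\lambda_\eps(r).\]
Similarly, $|q(x)-b(x^*,r')|\le C\Theta_\eps\lambda_\eps(r')$ whenever $\delta(x)<r'\le2\delta(x)$.

Now let $r\le D$, $x\in\Omega$, and $R=r+|x-x_0|$. We use only radii of the form $2^kr$, $k\in\mathbb Z$. Starting from $r'$, we double the radius at $x^*$ until it lies in $[2R,4R)$. Then we move to $x_0$, and halve the radius down to $r$. This gives
\begin{equation}\label{chain}
|q(x)-b(x_0,r)|\le C\,\Theta_\eps\int_{\min\{\delta(x),r\}/2}^R\lambda_\eps(\tau)\,\frac{d\tau}\tau.
\end{equation}
The integral is at most $C\lambda_\eps(r)(R/r)^\gamma(1+\log(R/\delta(x)))$. Thus, by \eqref{growth},
\begin{equation}\label{envelope}
|u(x)-b(x_0,r)\phi(x)|\le C\,\Theta_\eps\,\lambda_\eps(r)\,m(x_0,r)\Bigl(\frac{\delta(x)}R\Bigr)^{s/4}\Bigl(\frac Rr\Bigr)^{s+\eta+\gamma}.
\end{equation}

\emph{Step 2. $\Theta_\eps$ is bounded independently of $\eps$.} Otherwise, there are $\eps_j$ with $\Theta_j:=\Theta_{\eps_j}\to\infty$. Choose $x_j$ and $r_j$ with $O(x_j,r_j)\ge\frac12\Theta_j\lambda_{\eps_j}(r_j)$. Since $O\le C$, we have $r_j\to0$. We may assume that $\nu(x_j,r_j)\to\nu$. Let $H=\{x\cdot\nu>0\}$, and
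\[v_j(x)=\frac{(u-b(x_j,r_j)\phi)(x_j+r_jx)}{\Theta_j\,\lambda_{\eps_j}(r_j)\,m(x_j,r_j)},\qquad\phi_j(x)=\frac{\phi(x_j+r_jx)}{m(x_j,r_j)}.\]
By construction,
\begin{equation}\label{far}
\|v_j-b\phi_j\|_{L^\infty(B_1)}\ge\tfrac12\quad\text{for all }b\in\R.
\end{equation}

By Lemma \ref{lem:growth}, $\phi_j\to(2x\cdot\nu)_+^s$ locally uniformly in $\R^n$. By Lemma \ref{lem:defect}, $|(-\Delta)^sv_j|\le C/\Theta_j$ on each compact subset of $H$, for large $j$. By \eqref{envelope}, $|v_j|\le C(1+|x|)^{s+\eta+\gamma}$, and on bounded sets $v_j$ is uniformly small near the boundary of the rescaled domain.

The interior estimate then gives a subsequence converging locally uniformly in $\R^n$. The limit is $s$-harmonic in $H$, vanishes outside $H$, and has growth exponent $s+\eta+\gamma<2s$. Hence it is a multiple of $(x\cdot\nu)_+^s$, which contradicts \eqref{far}.

\emph{Step 3. Conclusion.} Letting $\eps\downarrow0$, we see that \eqref{chain} and \eqref{envelope} hold with $\lambda$ in place of $\Theta_\eps\lambda_\eps$. Let $h=|x-x'|$ and $\delta=\delta(x)$.

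If $h\ge\delta/8$, we apply \eqref{chain} to both $x$ and $x'$, with $x_0=x^*$ and $r=h$. This gives the desired bound.

If $h<\delta/8$, we apply the rescaled interior estimate to $v=u-b(x^*,\delta)\phi$ in $B_{\delta/2}(x)$. By \eqref{envelope}, \eqref{comparable}, and Lemma \ref{lem:defect},
\[\|v\|_{L^\infty(B_{\delta/8}(x))}+\delta^\gamma[v]_{C^\gamma(B_{\delta/8}(x))}\le C\lambda(\delta)\phi(x).\]
Moreover, $|\nabla\log\phi|\le C/\delta$ in this ball, by \eqref{gradW}. Therefore
\[|q(x)-q(x')|\le C\lambda(\delta)(h/\delta)^\gamma\le C\lambda(h)\le C\int_0^h\lambda(r)\,\frac{dr}r.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reg}]
We apply Proposition \ref{prop:modulus} with the orders $s$ and $1$, and the same $\gamma<s$. Then $u/E^s$ and $w/E$ extend to $\overline\Omega$, with modulus of continuity $C\int_0^h\lambda(r)\,dr/r$. If $\Omega$ is $C^{1,\alpha}$, we take $\omega(r)=\min\{1,Cr^\alpha\}$ and $\gamma\in(2\alpha,s)$, and this modulus is at most $Ch^{2\alpha}$.

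It remains to prove that $w\ge cE$. Indeed, then $u/w^s=(u/E^s)(w/E)^{-s}$ has the same modulus of continuity, and positivity for $g\ge1$ follows from \eqref{lower}.

By Lemma \ref{lem:growth}(a), $|\nabla\log E|\ge1/(2\delta)$ in $\Omega\cap\{\delta<\delta_0\}$ for some $\delta_0>0$. Also $\delta\le C\sqrt E$, by \eqref{comparable} and $W\ge y^2$. Thus Lemma \ref{lem:defect} with $s=1$ gives, in this set,
\[-\Delta E\le\mu(E)\,\frac{|\nabla E|^2}E,\qquad\mu(\tau):=C\lambda(C\sqrt\tau).\]
By \eqref{dini}, $\mu(\tau)/\tau$ is integrable near $0$. Define $F$ by $F(0)=0$ and $F'(a)=\exp\int_0^a\mu(\tau)\,d\tau/\tau$. Then $F(E)$ is subharmonic in $\Omega\cap\{\delta<\delta_0\}$ and tends to zero on $\partial\Omega$. Since $w$ is positive and superharmonic, the maximum principle gives $w\ge cF(E)\ge cE$.
\end{proof}

\appendix
\section{Some computations}

\begin{proof}[Proof of Lemma \ref{lem:change}]
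(a) We have $T^s-\Phi_s(T)=s\int_0^T\tau^{s-1}\bigl(1-(1+1/\tau)^{-n/2}\bigr)d\tau$. Integrating by parts, its limit at infinity is
\[\frac n2\int_0^\infty\frac{\tau^{s+\frac n2-1}}{(1+\tau)^{\frac n2+1}}\,d\tau=\frac{\Gamma(\frac n2+s)\,\Gamma(1-s)}{\Gamma(\frac n2)}.\]
This equals $a_s\kappa_s$, because
\[k_s=\frac{\Gamma(\frac n2+s)}{\pi^{n/2}\Gamma(s)},\qquad c_{n,s}=\frac{4^ss\,\Gamma(\frac n2+s)}{\pi^{n/2}\Gamma(1-s)},\qquad a_s=\frac{\Gamma(1-s)}{4^s\Gamma(1+s)}.\]

(b) Since $\Delta_{\mathbb H}=y^2\Delta-(n-1)y\partial_y$, for any function $f$ we have
\[L_s(y^{2s}f)=y^{2s-2}\bigl(\Delta_{\mathbb H}f+(n+2s)yf_y\bigr).\]
Take $f=F(\ell)$, with $F(\ell)=\Phi_s(e^\ell)$ and $\ell=\varphi-\log y$. Then $F'=T\Phi_s'(T)$ and $F''/F'=s+n\theta/2$. In the hyperbolic metric,
\[\Delta_{\mathbb H}\ell=\Delta_{\mathbb H}\varphi+n,\qquad y\ell_y=y\varphi_y-1,\qquad|\nabla\ell|^2=(|\nabla\varphi|^2-1)-2(y\varphi_y-1).\]
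Substituting, the terms $\pm2s(y\varphi_y-1)$ cancel and we obtain $F'\,\mathcal Q_s\varphi$.
\end{proof}

\begin{proof}[Proof of \eqref{half} and \eqref{gradW}]
For $a>0$,
\[\frac2{|B_1|}\int_{\R^{n-1}}\frac{dz'}{(a^2+|z'|^2)^{(n+2)/2}}=a^{-3}.\]
In \eqref{half} we may take $X=(0,1)$ and $e=\sin\vartheta\,e_1+\cos\vartheta\,e_{n+1}$ with $0<\vartheta<\pi$; the endpoints follow by continuity. The left hand side becomes
\[\int_{\cot\vartheta}^\infty\frac{\tau\sin\vartheta-\cos\vartheta}{(1+\tau^2)^{3/2}}\,d\tau=1-\cos\vartheta.\]
Subtracting the identities for $e$ and $-e$ gives
\[\frac2{|B_1|}\int_{\R^n}\frac{X-z}{|X-z|^{n+2}}\,dz=\frac{2e_{n+1}}y=\nabla\log y^2,\]
and \eqref{gradW} follows by adding $\nabla A$.
\end{proof}

The same reduction to one dimension gives, with $\varrho=\sqrt{(x\cdot\nu)^2+y^2}$,
\begin{equation}\label{halfgrad}
\frac2{|B_1|}\int_{\{z\cdot\nu<0\}}\frac{X-z}{|X-z|^{n+2}}\,dz=\Bigl(\frac\nu\varrho,\ \frac{y}{\varrho\,(x\cdot\nu+\varrho)}\Bigr)=\nabla\log(x\cdot\nu+\varrho).
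\end{equation}

\end{document}
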